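# Rosenthal's $c_0$-theorem: norm convergence of blocks and the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Rosenthal's $c_0$-theorem in two ways. First, in a Banach space not containing $c_0$, every non-trivial weak-Cauchy sequence has a strongly summing subsequence $(b_j)$ such that, in every series $\sum c_jb_j$ with bounded partial sums, blocks with bounded $\ell^1$-norm of coefficients tend to zero in norm. The exponent $1$ is optimal. Second, in an arbitrary Banach space, we determine the best constant with which a subsequence asymptotically dominates the summing basis. Rosenthal's theorem is the case where this constant is infinite.

## 1. Introduction

Banach spaces are real or complex. A weak-Cauchy sequence is *non-trivial* if it does not converge weakly. A series is *bounded* if its partial sums are bounded. A weak-Cauchy basic sequence $(b_j)$ is *strongly summing* if $\sum c_j$ converges whenever $\sum c_jb_j$ is bounded.

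### Known results

**Rosenthal's $c_0$-theorem** [R]. *Every non-trivial weak-Cauchy sequence has either a strongly summing subsequence or a convex block sequence equivalent to the summing basis.*

Argyros and Gasparis [AG, §5] refined the second alternative. Related ordinal indices are studied in [F] and [AK].

The ideal strengthening of the first alternative would be bounded completeness, meaning that every bounded series $\sum c_jb_j$ converges. This can be achieved in spaces with the point of continuity property [R, Theorem 5.1]. It cannot be achieved in all spaces without $c_0$; see [AM]. For weakly null sequences, the following extension of a theorem of Elton [E] gives a substitute.

**Argyros–Gasparis theorem** [AG]. *A normalized weakly null sequence in a real Banach space has either a convex block sequence equivalent to the unit vector basis of $c_0$, or a subsequence $(b_j)$ with the following property. If $\sum c_jb_j$ is bounded and $F_1<F_2<\cdots$ are finite sets with $\sup_k\sum_{F_k}|c_j|<\infty$, then $\|\sum_{F_k}c_jb_j\|\to0$.*

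For non-trivial weak-Cauchy sequences in general spaces without $c_0$, the best conclusion known to me is still Rosenthal's, which concerns only the scalar series $\sum c_j$.

### New results

Call $(b_j)$ *locally boundedly complete* if, for every bounded series $\sum c_jb_j$ and all finite intervals $H_k$ with $\min H_k\to\infty$,
$$\sup_k\sum_{j\in H_k}|c_j|<\infty\quad\Longrightarrow\quad\Big\|\sum_{j\in H_k}c_jb_j\Big\|\to0.\tag{1}$$
Without the hypothesis on the left, this would be bounded completeness.

**Theorem A.** *For every non-trivial weak-Cauchy sequence, exactly one of the following holds.*

*(a) Some subsequence is strongly summing and locally boundedly complete.*

*(b) Every subsequence has two convex block sequences $(u_k)$, $(v_k)$ such that $(u_k-v_k)$ is equivalent to the unit vector basis of $c_0$.*

The summing basis has no strongly summing subsequence, so we obtain a stronger form of Rosenthal's characterization.

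**Corollary.** *A Banach space contains no copy of $c_0$ if and only if every non-trivial weak-Cauchy sequence in it has a strongly summing, locally boundedly complete subsequence.*

Section 8 shows that a strongly summing sequence need not have a locally boundedly complete subsequence. It also shows that the Corollary fails if, in (1), intervals are replaced by arbitrary sets, or $|c_j|$ by $|c_j|^p$ with $p>1$.

For the second theorem, put
$$\operatorname{ca}\Big(\sum z_j\Big)=\lim_{N\to\infty}\ \sup_{N\le m<n}\Big\|\sum_{m<j\le n}z_j\Big\|.$$
For a non-trivial weak-Cauchy sequence $(x_j)$, define
$$\gamma=\inf_{(u_k)}\ \sup_{r\ge1,\ k_1<\dots<k_r}\|u_{k_1}-u_{k_2}+\dots\pm u_{k_r}\|\in(0,\infty],$$
where $(u_k)$ ranges over the convex block sequences of $(x_j)$.

**Theorem B.** *(i) There is a basic subsequence $(b_j)$ of $(x_j)$ such that, for all scalars $(c_j)$,*
$$\operatorname{ca}\Big(\sum c_jb_j\Big)\ge\gamma\operatorname{ca}\Big(\sum c_j\Big)\qquad(\infty\cdot0=0).$$

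*(ii) No subsequence satisfies this inequality with a larger constant.*

*(iii) $\gamma<\infty$ if and only if $(x_j)$ has a convex block sequence equivalent to the summing basis.*

When $\gamma=\infty$, part (i) says exactly that $(b_j)$ is strongly summing. Thus Theorem B contains Rosenthal's theorem, and it gives an optimal subsequence in the other alternative as well.

### Method and credit

Neither of the two quoted dichotomies is used. Both new theorems rest on one semicontinuous function $W$, which replaces the transfinite oscillations of [KL] and [R].

For Theorem A we write $x_j=p_j+w_j$, with $(p_j)$ a suitable convex block sequence and $(w_j)$ weakly null. Boundedness of $\sum c_jx_j$ need not pass to the two parts, so each part is controlled through the whole series.

Following a sequence along successively closer functionals is Rosenthal's idea [R, §4]. The derivations below, and Lemma 3, adapt the ranks and optimal sequences of [KL]. Lemma 4 plays the role of the repeated averages of [AMT], whose use in [AG] suggested working at the ordinals $\omega^\xi$.

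We use Baire's and Mazur's theorems and the following standard facts. Here WUC means weakly unconditionally Cauchy.

* A non-trivial weak-Cauchy sequence has a basic subsequence [R, Proposition 2.2].
* If its consecutive differences form a WUC series, it has a subsequence equivalent to the summing basis [R, Corollary 3.3].
* If $\sum y_k$ is WUC and $\inf\|y_k\|>0$, a subsequence of $(y_k)$ is equivalent to the unit vector basis of $c_0$ [BP].

## 2. Generic coefficients and the function $W$

Fix a non-trivial weak-Cauchy sequence $(x_j)$. We may assume $\|x_j\|\le1$ and that the space $X$ is separable. Let $K=\{0,1\}^{\mathbb N}$, with a compatible metric $d$, and fix a continuous surjection $\pi:K\to(B_{X^*},w^*)$. Write $x(t)=\pi(t)(x)$, so that $\|x\|=\max_K\operatorname{Re}x$.

Let $f$ be the pointwise limit of $(x_j)$ on $K$. Then $|f|\le1$ and $f\not\equiv0$. In particular $\liminf\|x_j\|>0$, so every bounded series $\sum c_jx_j$ has bounded coefficients.

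For a scalar sequence $c$ we always write
$$s_n=\sum_{j\le n}c_j,\qquad S_n=\sum_{j\le n}c_jx_j,\qquad M=\{j:c_j\ne0\}.$$
For $j\in M\setminus\{\min M\}$, let $j^-$ be its predecessor in $M$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. A *rule* is a map $\sigma:\mathbb N\to\mathcal U$. An infinite set *obeys* $\sigma$ if $n\in\sigma(m)$ for all its elements $m<n$ with $m$ sufficiently large. Every rule is obeyed by some infinite set. Obedience is preserved by finite changes and by passing to infinite subsets.

A statement holds *for generic $c$* if there is a rule such that it holds for every bounded $c$ whose support is infinite and obeys that rule. Countably many such statements hold simultaneously for generic $c$: merge their rules by $\sigma(m)=\bigcap_{i\le m}\sigma_i(m)$.

If $\phi_j\to\phi$ pointwise on $K$ and $D_1\subset D_2\subset\cdots$ are nonempty finite subsets of $K$, then for generic $c$
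$$\sum_{j\in M\setminus\{\min M\}}\ \max_{t\in D_{j^-}}|\phi_j(t)-\phi(t)|<\infty.\tag{2}$$
Indeed, take $\sigma(m)=\{j:\max_{D_m}|\phi_j-\phi|\le2^{-m}\}$.

In particular, for fixed $t$ and generic $c$, the series in
$$R_c(t)=\operatorname{Re}\sum_jc_j\big(x_j(t)-f(t)\big)$$
converges absolutely, and
$$\operatorname{Re}S_n(t)=R_c(t)+\operatorname{Re}\big(s_nf(t)\big)+o(1).\tag{3}$$

Define the upper semicontinuous (usc) function
$$\overline S_c(t)=\inf_{U,m}\ \sup\{\operatorname{Re}S_n(t'):t'\in U,\ n\ge m\},$$
where $U$ ranges over the neighbourhoods of $t$. Given a class $\mathcal C$ of scalar sequences, put
$$W(t)=\sup\{\lambda\in\mathbb R:\ \overline S_c(t)\ge R_c(t)+\lambda\text{ for generic }c\in\mathcal C\}.$$
Infinite values are allowed. Merging countably many rules gives, for each fixed $t$,
$$\overline S_c(t)\ge R_c(t)+W(t)\quad\text{for generic }c\in\mathcal C.\tag{4}$$
The rule depends on $t$. We only use countably many points at a time.

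**Lemma 1.** *If the scalar $a$ is a cluster point of $(s_n)$ for every $c\in\mathcal C$, then $W-\operatorname{Re}(af)$ is nonnegative and usc.*

*Proof.* Nonnegativity follows from (3), along indices with $s_n\to a$.

Let $t_n\to t$ with $W(t_n)-\operatorname{Re}(af(t_n))\ge\lambda$. Passing to a subsequence, assume $\sum_{j\le n}|x_j(t_n)-x_j(t)|\to0$. For generic $c\in\mathcal C$, (4) holds at every $t_n$, and (2) holds for $(x_j)$ with $D_m=\{t,t_1,\dots,t_m\}$.

Let $n\to\infty$ through elements of $M$ with $s_n\to a$. If $j\in M$ and $j>n$, then $t_n\in D_{j^-}$. Hence
$$\begin{aligned}R_c(t_n)&=\operatorname{Re}\big(S_n(t)-s_nf(t_n)\big)+o(1)\\&=R_c(t)+\operatorname{Re}(af(t))-\operatorname{Re}(af(t_n))+o(1).\end{aligned}$$
By (4) and upper semicontinuity of $\overline S_c$, we get $\overline S_c(t)\ge R_c(t)+\operatorname{Re}(af(t))+\lambda$. Thus $W(t)-\operatorname{Re}(af(t))\ge\lambda$. ∎

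## 3. Proof of Theorem B

**(i)** Let $\mathcal C$ consist of the sequences for which both $0$ and $1$ are cluster points of $(s_n)$. By Lemma 1, the functions $W_0=W$ and $W_1=W-\operatorname{Re}f$ are nonnegative and usc. Put $\Gamma=\sup_K\max(W_0,W_1)$.

We first show that $\gamma\le\Gamma$. Assume $\Gamma<\infty$, and choose continuous $g_n\downarrow W_0$ and $h_n\downarrow W_1$ with values in $[0,\Gamma]$. The bounded sequence $\operatorname{Re}x_n-g_n+h_n$ tends to zero pointwise, hence weakly in $C(K)$. Given $\varepsilon>0$, Mazur's theorem gives convex block sequences $(u_k),(g'_k),(h'_k)$ of $(x_n),(g_n),(h_n)$ with
$$\sum_k\|\operatorname{Re}u_k-g'_k+h'_k\|_\infty<\varepsilon.$$
The sequences $(g'_k)$ and $(h'_k)$ decrease, so their alternating sums take values in $[0,\Gamma]$. Every alternating sum of $(u_k)$ therefore has norm at most $\Gamma+\varepsilon$. Hence $\gamma\le\Gamma$.

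Next, continuity of $S_m$ gives
$$\overline S_c(t)\le\operatorname{Re}S_m(t)+\sup_{n>m}\|S_n-S_m\|.$$
Let $m\to\infty$ with $s_m\to a\in\{0,1\}$. By (3) and (4), $\operatorname{ca}(\sum c_jx_j)\ge W_a(t)$ for generic $c\in\mathcal C$. Using countably many $t$, we obtain
$$\operatorname{ca}\Big(\sum c_jx_j\Big)\ge\Gamma\ge\gamma\quad\text{for generic }c\in\mathcal C.\tag{5}$$

Now let $c$ be generic with $\sum c_jx_j$ bounded. For a fixed $t_*$ with $f(t_*)\ne0$, the sequence $S_n(t_*)-s_nf(t_*)$ converges by (2). So $(s_n)$ is bounded. If it diverges, it has cluster points $a,b$ with $|b-a|=\operatorname{ca}(\sum c_j)$. Subtract $a$ from $c_1$ and divide the whole sequence by $b-a$. The result lies in $\mathcal C$ and obeys the same rules. By (5),
$$\operatorname{ca}\Big(\sum c_jx_j\Big)\ge\gamma\operatorname{ca}\Big(\sum c_j\Big)\quad\text{for generic }c.\tag{6}$$
The inequality is trivial for unbounded series and for finitely supported $c$. So any basic subsequence whose index set obeys the rule for (6) satisfies (i).

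**(ii)** Assume $\gamma<\infty$, and let $(b_j)$ be any subsequence. Choose a convex block sequence $(u_j)$ of $(x_j)$ whose alternating sums have norm at most $\gamma+\varepsilon$. Apply Mazur's theorem to the pointwise null functions $|b_j-u_j|$. We get finite sets $A_1<A_2<\cdots$ and convex coefficients $(\lambda_j)_{j\in A_k}$ with
$$\sum_{j\in A_k}\lambda_j|b_j-u_j|\le2^{-k}\quad\text{on }K.$$

Put $c_j=(-1)^{k+1}\lambda_j$ on $A_k$, and $c_j=0$ elsewhere. Then $0\le s_j\le1$, $\operatorname{ca}(\sum c_j)=1$, and $\sum c_j(b_j-u_j)$ converges in norm. Moreover,
$$\sum_{m<j\le n}c_ju_j=\int_0^1\sum_{m<j\le n}\big(\mathbf 1_{\{s_j>h\}}-\mathbf 1_{\{s_{j-1}>h\}}\big)u_j\,dh.$$
Each integrand is zero or, up to sign, an alternating sum. Hence $\operatorname{ca}(\sum c_jb_j)\le\gamma+\varepsilon$.

**(iii)** If $(u_k)$ has bounded alternating sums, the finite sums $\sum_{k\in A}(u_{k+1}-u_k)$ are uniformly bounded. So $\sum(u_{k+1}-u_k)$ is WUC, and a subsequence of $(u_k)$ is equivalent to the summing basis. Conversely, the summing basis has bounded alternating sums. ∎

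## 4. A criterion for unboundedness

We turn to Theorem A. Its alternatives exclude each other. Indeed, suppose that $(u_k)$ and $(v_k)$ are convex block sequences of $(b_j)$ and $(u_k-v_k)$ is equivalent to the $c_0$ basis. After thinning, these differences are supported on successive intervals, and each has coefficients of $\ell^1$-norm at most $2$. Their sum is a bounded series violating (1).

If (b) fails, we may pass to a subsequence and assume the following, which is in force through Section 7.

> **(H)** No difference of two convex block sequences of $(x_j)$ is equivalent to the unit vector basis of $c_0$.

If $(u_k)$ is equivalent to the summing basis, then $(u_{2k}-u_{2k-1})$ is equivalent to the $c_0$ basis. So (H) forces $\gamma=\infty$, and (6) gives:
$$\text{for generic }c,\text{ if }\textstyle\sum c_jx_j\text{ is bounded then }\sum c_j\text{ converges.}\tag{7}$$

Put $Y_m=\operatorname{conv}\{x_i-x_j:i,j\ge m\}$. Let $\mathcal C$ be a class of sequences with $\sum c_j=0$. For these, $R_c(t)=\operatorname{Re}\sum c_jx_j(t)$.

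For $\delta>0$, call a closed set $L\subset K$ *$\delta$-rich* if there are $t\in K$ and a countable $D\subset L$ with this property: for generic $c\in\mathcal C$, there are $t_k\in D$ with
$$t_k\to t\quad\text{and}\quad\liminf_kR_c(t_k)\ge R_c(t)+\delta.$$

**Lemma 2.** *Suppose there is $\varepsilon>0$ with the following property. Given $m$ and finitely many closed sets $L_l$, with $L_l$ not $\delta_l$-rich, there is $y\in Y_m$ such that*
$$\|y\|\ge\varepsilon\quad\text{and}\quad\operatorname{Re}y\le9\delta_l\text{ on }L_l\text{ for each }l.$$
*Then $\sum c_jx_j$ is unbounded for generic $c\in\mathcal C$.*

*Proof.* If $W$ is infinite somewhere, apply (4). Otherwise, by Lemma 1, $W$ is nonnegative, usc and bounded. We show that this contradicts (H).

Let $g$ be continuous with $g>W$. For $\delta>0$, the closed set $\{g-W\le\delta\}$ is not $\delta$-rich. Indeed, if $t$ and $D$ witnessed richness, then (4) on $D$ would give, for generic $c\in\mathcal C$,
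$$\overline S_c(t)\ge\liminf_k\big(R_c(t_k)+g(t_k)-\delta\big)\ge R_c(t)+g(t).$$
This would mean $W(t)\ge g(t)$.

The function $g-W$ is bounded. It is also bounded away from zero, being positive and lower semicontinuous. So there are finitely many numbers $\delta_l$ such that each $t$ satisfies $\delta_l/2<(g-W)(t)\le\delta_l$ for some $l$. Apply the hypothesis to the sets $\{g-W\le\delta_l\}$. For any $m$, we obtain $y\in Y_m$ with $\|y\|\ge\varepsilon$ and
$$g-\tfrac1{18}(\operatorname{Re}y)^+>W.$$

The left side is continuous, so we can iterate, starting from a constant $g_1$. This gives $y_k\in Y_k$ with $\|y_k\|\ge\varepsilon$ and $\sum_k(\operatorname{Re}y_k)^+\le18g_1$ on $K$. Since $B_{X^*}$ is balanced, $\sum y_k$ is WUC. A subsequence is therefore equivalent to the $c_0$ basis, and a further subsequence is a difference of two convex block sequences. This contradicts (H). ∎

## 5. Ordinal tools

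A *countdown* is a sequence $\rho_1\ge\rho_2\ge\cdots$ of ordinal-valued functions on $K$, each with finite range. No continuity is required. Write $\rho<\beta$ if all values are below $\beta$. A countdown defined on a subset is extended by $0$.

The natural (Hessenberg) sum $\oplus$ is strictly increasing in each variable, and the ordinals below $\omega^\xi$ are closed under it. Thus finitely many countdowns below $\omega^\xi$ can be *merged* into one below $\omega^\xi$, which drops exactly when one of them drops. We also use the ordinal product $2\alpha$. It satisfies $2(\alpha+1)=2\alpha+2$, and $2\omega^\xi=\omega^\xi$ for $\xi\ge1$.

A *derivation* $\partial$ assigns to each closed set $L$ a closed subset $\partial L$. It is iterated by taking intersections at limit ordinals. If some iterate of $L$ is empty, then by compactness each nonempty compact $C\subset L$ has a *level*: the largest $\alpha$ with $C\cap\partial^\alpha L\ne\emptyset$.

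Discs in the scalar field are closed unless stated otherwise; in the real case they are intervals. The centre of a disc $I$ is $z_I$. For disjoint discs $I,J$, put
$$\partial_{I,J}L=\overline{L\cap f^{-1}(I)}\ \cap\ \overline{L\cap f^{-1}(J)}.$$
If $L\ne\emptyset$, then $f|_L$ has a point of continuity, and this point is not in $\partial_{I,J}L$. So the iterates are eventually empty.

A *$\delta$-grid* is a finite cover of the unit disc by discs of radius at most $\delta/2$. A pair $(I,J)$ from the grid is *far* if $\operatorname{Re}(z_J-z_I)\ge2\delta$.

**Lemma 3.** *Let $(L_l,\delta_l,\xi_l)$, $l=1,2,\dots$, be a finite or infinite list, with $L_l$ closed and $\xi_l\ge1$. Suppose that, for each $l$, we have $\partial_{I,J}^{\omega^{\xi_l}}L_l=\emptyset$ for all far pairs of some $\delta_l$-grid. Then there are a convex block sequence $(p_j)$ of $(x_j)$ and countdowns $\rho^l<\omega^{\xi_l}$ such that*
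$$|\operatorname{Re}(p_j-p_k)(t)|\le8\delta_l\quad\text{whenever }t\in L_l,\ \ j,k\ge l,\ \ \rho^l_j(t)=\rho^l_k(t).$$

*Proof.* Fix $l$ and omit it from the notation. Fix a far pair and write $\partial=\partial_{I,J}$.

For $t\in L$, let $C_n(t)$ be the set of points of $L$ sharing the first $n$ coordinates of $t$, and let $\alpha_n(t)$ be its level. Put $e^{I,J}_n(t)=1$ if $C_n(t)\cap\partial^{\alpha_n(t)}L$ meets $f^{-1}(J)$, and $e^{I,J}_n(t)=0$ otherwise. This function is continuous on $L$. While $\alpha_n(t)$ stays constant, $e^{I,J}_n(t)$ can only decrease. So $2\alpha_n+e^{I,J}_n$ is a countdown below $\omega^\xi$ that drops whenever $e^{I,J}_n$ changes.

For large $n$, $\alpha_n(t)$ equals the level $\alpha$ of $\{t\}$. If $f(t)\in J$, then $e_n^{I,J}(t)=1$ eventually. If $f(t)\in I$, then $t\notin\partial^{\alpha+1}L$ forces $t\notin\overline{\partial^\alpha L\cap f^{-1}(J)}$, so $e_n^{I,J}(t)=0$ eventually.

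Define continuous functions on $L$ by
$$q_n(t)=\max\{\operatorname{Re}z_J:\ e^{I,J}_n(t)=1\text{ for every }I\text{ such that }(I,J)\text{ is far}\}.$$
A disc minimizing $\operatorname{Re}z_J$ always qualifies. If $f(t)$ lies in the grid disc $I$, then eventually $I$ qualifies and no $J$ with $(I,J)$ far qualifies. Hence $|q_n(t)-\operatorname{Re}f(t)|\le5\delta/2$ eventually. Merging the countdowns for all far pairs gives $\tau<\omega^\xi$ such that $q_m(t)=q_n(t)$ whenever $\tau_m(t)=\tau_n(t)$.

Restore the index $l$. The functions $\psi_n^l=(|\operatorname{Re}x_n-q_n^l|-3\delta_l)^+$ form a bounded, pointwise null sequence in $C(L_l)$. Apply Mazur's theorem in $\bigoplus_{l\le j}C(L_l)$. We obtain finite sets $A_1<A_2<\cdots$ and convex coefficients with $\sum_{n\in A_j}\lambda_n\psi_n^l\le\delta_l$ on $L_l$ for $l\le j$. Put
$$p_j=\sum_{n\in A_j}\lambda_nx_n,\qquad\rho_j^l=\tau^l_{\min A_j}\oplus\tau^l_{\max A_j}.$$

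Suppose $t\in L_l$, $l\le j<k$ and $\rho^l_j(t)=\rho^l_k(t)$. Then both summands agree, so $\tau^l_n(t)$ is constant for $\min A_j\le n\le\max A_k$. Hence $q^l_n(t)$ is constant there too. Both $\operatorname{Re}p_j(t)$ and $\operatorname{Re}p_k(t)$ are within $4\delta_l$ of this constant. ∎

**Lemma 4.** *Let $(K^\alpha)$ be a decreasing transfinite sequence of subsets of $K$, and let $O_{m,n}\subset K$ be open for $m<n$. Assume that whenever an open set $U$ meets $K^{\alpha+1}$, there are $m<n$, with $m$ arbitrarily large, such that $U\cap O_{m,n}$ meets $K^\alpha$.*

*Let $U$ be open and meet $K^{\alpha+\omega^\xi}$. Let $\rho<\omega^\xi$ be a countdown, $\eta>0$ and $n_0\in\mathbb N$. Then there are $n_0<m_1<n_1<\dots<m_r<n_r$ and convex coefficients $a_1,\dots,a_r$ such that $U\cap\bigcap_iO_{m_i,n_i}$ meets $K^\alpha$ and*
$$\sum\{a_i:\rho_{n_i}(t)<\rho_{m_i}(t)\}\le\eta\quad\text{for every }t\in K.$$

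*Proof.* Use induction on $\xi$. If $\xi=0$, then $\rho=0$ and one pair suffices. If $\xi$ is a limit, then $\rho<\omega^\zeta$ for some $\zeta<\xi$, because $\rho_1$ has finite range. The case $\zeta$ then applies.

Let $\xi=\zeta+1$. Write $\rho_n=\omega^\zeta\kappa_n+\tau_n$, where $\tau_n<\omega^\zeta$ and the integer-valued functions $\kappa_n$ are nonincreasing in $n$ and bounded by some $k$. Choose an integer $N>2k/\eta$.

Apply the case $\zeta$ in $N$ successive stages, with tolerance $\eta/2$. Stage $i$ passes from $K^{\alpha+\omega^\zeta(N-i+1)}$ to $K^{\alpha+\omega^\zeta(N-i)}$. It starts from the open set and the last integer $n'$ obtained so far. It uses the countdown $\rho'<\omega^\zeta$ given by $\rho'_n=\tau_{n'}$ for $n\le n'$ and, for $n>n'$, by
$$\rho'_n(t)=\begin{cases}\tau_n(t)&\text{if }\kappa_n(t)=\kappa_{n'}(t),\\0&\text{otherwise.}\end{cases}$$

Average the $N$ resulting systems of coefficients. For fixed $t$, the value $\kappa_n(t)$ changes during at most $k$ stages. In every other stage, $\rho$ and $\rho'$ drop at $t$ on the same pairs. The required sum is thus at most $k/N+\eta/2\le\eta$. ∎

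A *$\xi$-family* is a family $\mathcal F$ of finite subsets of $\mathbb N$, closed under subsets, with an ordinal-valued function $o$ such that $o(\emptyset)=\omega^\xi$, and $o(F)<o(G)$ whenever $G$ is a proper initial segment of $F$. Members of a $0$-family have at most one element.

**Lemma 5.** *For each countdown $\rho<\omega^{\xi+1}$ there are a $\xi$-family $\mathcal F$ and $r\in\mathbb N$ with this property: every finite set on which $n\mapsto\rho_n(t)$ is strictly decreasing, for some $t$, is a union of at most $r$ successive members of $\mathcal F$.*

*Proof.* Write $\rho_n=\omega^\xi\kappa_n+\tau_n$ with integers $\kappa_n<r$ and $\tau_n<\omega^\xi$. Let $\mathcal F$ consist of the finite sets on which $n\mapsto\tau_n(t)$ is strictly decreasing for some $t$. For $F\ne\emptyset$, let $o(F)$ be the largest value of $\tau_{\max F}(t)$ over such $t$. It exists because the range is finite, and a maximizing $t$ shows that $o(F)<o(G)$ for proper initial segments $G$. Finally, split a given set according to the value of $\kappa_n(t)$. ∎

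We shall also use the elementary inequality for finitely many scalars
$$\sum_i|z_i|\le4\max_A\Big|\sum_{i\in A}z_i\Big|.\tag{8}$$

## 6. The convex block part

A sequence of nonempty finite sets $F_k$ is *$B$-light* for $c$ if $\min F_k\to\infty$ and
$$\sum_{\min F_k\le j\le\max F_k}|c_j|\le B\quad\text{for all }k.$$
It is *light* if this holds for some $B$. For $F=\{m_1<\dots<m_{2r}\}$, put $E(F)=\bigcup_{i\le r}(m_{2i-1},m_{2i}]$.

**Lemma 6.** *Let $\mathcal F$ be a $\xi$-family. Assume that $\xi=0$, or that $\partial_{I_0,J_0}^{\omega^\xi}K\ne\emptyset$ for some disjoint discs $I_0,J_0$. Then, for generic $c$ with $\sum c_jx_j$ bounded,*
$$\sum_{j\in E(F_k)}c_j\to0$$
*for every light sequence of sets $F_k\in\mathcal F$ of even size with $F_k\subset M$.*

*Proof.* The case $\xi=0$ is vacuous, so let $\xi\ge1$.

*Reduction.* For $B\in\mathbb N$, let $\mathcal C_B$ consist of the $c$ with $\sum c_j=0$ that admit such a sequence $(F_k)$ which is $B$-light and satisfies $\sum_{E(F_k)}c_j\to1$.

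A generic counterexample has $\sum c_j$ convergent, by (7). Thin $(F_k)$, multiply $c$ by a nonzero scalar, and alter $c_1$. This gives a member of some $\mathcal C_B$ that obeys the same rules and still has a bounded series. It therefore suffices to verify the hypothesis of Lemma 2 for each $\mathcal C_B$.

*Claim. Let $(I,J)$ be a far pair in a $\delta$-grid with radii at most $\delta/(2B)$. If $\partial_{I,J}^{\omega^\xi}L$ contains a point $t$, then $L$ is $\delta$-rich.*

We choose points $t_F\in\partial_{I,J}^{o(F)}L$ for $F\in\mathcal F$, starting with $t_\emptyset=t$. Let $F=G\cup\{i\}$, where $i=\max F\notin G$. Since $t_G\in\partial_{I,J}^{o(F)+1}L$, we can choose $t_F$ with $f(t_F)\in J$ if $|F|$ is odd, with $f(t_F)\in I$ if $|F|$ is even, and with
$$d(t_F,t_G)+\sum_{j\le i}|x_j(t_F)-x_j(t_G)|\le2^{-i}.$$

Let $c\in\mathcal C_B$ be generic, so that (2) holds for $(x_j)$ with $D_i=\{t_G:G\in\mathcal F,\ G\subset[1,i]\}$. Write $F=F_k$, $m=\min F$, $n=\max F$, and $F_{<j}=F\cap[1,j)$. Telescoping gives
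$$d(t_F,t)+\sum_j|x_j(t_F)-x_j(t_{F_{<j}})|\le2^{1-m}.$$
For $j\in M$ with $j>m$, we have $F_{<j}\subset[1,j^-]$. So (2) gives, as $k\to\infty$,
$$\sum_jc_jx_j(t_F)=S_m(t)+\sum_{m<j\le n}c_jf(t_{F_{<j}})-s_nf(t_F)+o(1).$$

In the middle sum, $f(t_{F_{<j}})$ lies in $J$ for $j\in E(F)$ and in $I$ otherwise. That sum is therefore within $\delta/2$ of
$$z_I(s_n-s_m)+(z_J-z_I)\sum_{j\in E(F)}c_j,$$
which tends to $z_J-z_I$. Also $s_n\to0$ and $\operatorname{Re}S_m(t)\to R_c(t)$. Hence $\liminf_kR_c(t_{F_k})\ge R_c(t)+\delta$, proving the claim.

*The hypothesis of Lemma 2.* Fix open discs $I'\supset I_0$ and $J'\supset J_0$ at distance $\varepsilon>0$. Suppose $L_l$ is not $\delta_l$-rich, for $l\le l_0$. By the claim, Lemma 3 applies with all $\xi_l=\xi$. It gives $(p_j)$ and countdowns, which we merge into $\rho<\omega^\xi$. Put
$$K^\alpha=\partial_{I_0,J_0}^{2\alpha}K,\qquad O_{m,n}=\{t:p_m(t)\in I',\ p_n(t)\in J'\}.$$

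These satisfy the assumption of Lemma 4. Indeed, an open $U$ meeting $K^{\alpha+1}$ contains $t_1\in\partial_{I_0,J_0}^{2\alpha+1}K$ with $f(t_1)\in I_0$. For large $m$, we have $p_m(t_1)\in I'$. Then $U\cap p_m^{-1}(I')$ contains $t_2\in K^\alpha$ with $f(t_2)\in J_0$, and $p_n(t_2)\in J'$ for large $n$.

Apply Lemma 4 with $U=K$, $\alpha=0$, $\eta=\frac12\min_l\delta_l$ and any $n_0\ge l_0$. Put
$$y=\sum_ia_i(p_{n_i}-p_{m_i})\in Y_{n_0}.$$
At a point of $\bigcap_iO_{m_i,n_i}$, the value of $y$ lies in $J'-I'$, by convexity. So $\|y\|\ge\varepsilon$. On $L_l$, we have $\operatorname{Re}y\le8\delta_l+2\eta\le9\delta_l$. ∎

**Proposition 7.** *There is a convex block sequence $(p_j)$ of $(x_j)$ such that, for generic $c$ with $\sum c_jx_j$ bounded,*
$$\Big\|\sum_{j\in H_k}c_jp_j\Big\|\to0\quad\text{for every light sequence of intervals }H_k.\tag{9}$$

*Proof.* For each $l$, fix a $(1/l)$-grid. Let $\alpha_l$ be the maximum of $1$ and the levels of $K$ for the derivations given by its far pairs. Choose $\xi_l$ with $\omega^{\xi_l}\le\alpha_l<\omega^{\xi_l+1}$.

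Lemma 3, applied to the triples $(K,1/l,\xi_l+1)$, gives $(p_j)$ and countdowns $\rho^l$. Lemma 5 gives $\xi_l$-families $\mathcal F_l$ and integers $r_l$. Lemma 6 applies to every $\mathcal F_l$.

Let $c$ be generic with bounded series, let $(H_k)$ be $B$-light, and fix $l$. Let $\theta_k$ be the maximum of $|\sum_Ec_j|$ over all subintervals $E$ of $H_k$, and all $E=E(F)$ with $F\in\mathcal F_l$ of even size and $F\subset H_k\cap M$. By (7) and Lemma 6, $\theta_k\to0$.

Fix $t\in K$ and $k$ with $\min H_k\ge l$. Split $H_k\cap M$ into the maximal runs $A_1<A_2<\cdots$ on which $\rho_j^l(t)$ is constant. The maxima of these runs form a union of at most $r_l$ successive members of $\mathcal F_l$. This divides the runs into at most $r_l$ groups.

In each group, set aside the first run and divide the others by the parity of their index. Note that $A_i=(\max A_{i-1},\max A_i]\cap M$ for $i>1$. Hence any union of runs from one parity class of one group has the form $E(F)\cap M$, with $F$ as in the definition of $\theta_k$. By (8),
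$$\sum_i\Big|\sum_{j\in A_i}c_j\Big|\le r_l(1+4+4)\theta_k.$$

On each run, $\operatorname{Re}p_j(t)$ varies by at most $8/l$. Therefore
$$\Big|\sum_{j\in H_k}c_j\operatorname{Re}p_j(t)\Big|\le8B/l+9r_l\theta_k.$$
In the complex case the same bound holds with $\operatorname{Im}p_j(t)$, by rotating the functional $\pi(t)$. So $\limsup_k\|\sum_{H_k}c_jp_j\|\le16B/l$ for every $l$. ∎

## 7. The weakly null part

Fix $(p_j)$ from Proposition 7 and put $w_j=x_j-p_j$. Then $w_j\in Y_j$, $\|w_j\|\le2$, and $w_j\to0$ pointwise.

For a disc $J$ not containing $0$, define the derivation
$$\Delta_JL=\big\{t\in L:\ \{n:w_n(U\cap L)\cap J\ne\emptyset\}\in\mathcal U\text{ for every neighbourhood }U\text{ of }t\big\}.$$
By Baire's theorem, each nonempty closed $L$ has a nonempty relatively open subset on which $|w_n|\le\frac12\operatorname{dist}(0,J)$ for all large $n$. So the iterates are eventually empty.

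**Lemma 8.** *If $\Delta_J^\beta L=\emptyset$ with $\beta\ge1$, there are a countdown $\rho<\beta$ and a rule $\sigma$ such that*
$$t\in L,\quad m<n,\quad n\in\sigma(m),\quad w_n(t)\in J\quad\Longrightarrow\quad\rho_n(t)<\rho_m(t).$$

*Proof.* For $t\in L$, let $\rho_n(t)$ be the level of the compact set
$$C_n(t)=\{t'\in L:\ w_j(t')\in J\text{ for every }j\le n\text{ with }w_j(t)\in J\}.$$
These sets contain $t$ and decrease with $n$. For each $n$ there are only finitely many of them.

If a compact set $C$ has level $\alpha$, it misses $\Delta_J^{\alpha+1}L$. By compactness, the set of $n$ for which $w_n(C\cap\Delta_J^\alpha L)$ misses $J$ belongs to $\mathcal U$. Let $\sigma(m)$ be the intersection of these sets over all $C=C_m(t)$.

Under the stated conditions, $C_n(t)\subset C_m(t)\cap w_n^{-1}(J)$. So $C_n(t)$ misses $\Delta_J^{\rho_m(t)}L$. ∎

**Lemma 9.** *Let $\mathcal F$ be a $\xi$-family. Assume that $\xi=0$, or that $\Delta_{J_0}^{\omega^\xi}K\ne\emptyset$ for some disc $J_0$ not containing $0$. Then, for generic $c$ with $\sum c_jx_j$ bounded, $\sum_{j\in F_k}c_j\to0$ for every light sequence of sets $F_k\in\mathcal F$ with $F_k\subset M$.*

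*Proof.* The case $\xi=0$ follows from (7), so let $\xi\ge1$. Let $\mathcal C_B$ consist of the $c$ that satisfy $\sum c_j=0$ and (9), and admit such a sequence $(F_k)$ which is $B$-light and has $\sum_{F_k}c_j\to1$. By Proposition 7 and the reduction in Lemma 6, it suffices to verify the hypothesis of Lemma 2 for each $\mathcal C_B$, $B\in\mathbb N$.

*Claim. Let $J$ have radius $\delta/B$ and $\operatorname{Re}z_J\ge2\delta$. If $\Delta_J^{\omega^\xi}L$ contains a point $t$, then $L$ is $\delta$-rich.*

Put $t_G=t$ for $G\in\mathcal F$ with $|G|\le1$. We continue recursively, keeping $t_G\in\Delta_J^{o(G)+1}L$ for nonempty $G$. For $n>\max G$, let $t(G,n)$ be a point of
$$\Delta_J^{o(G)}L\cap w_n^{-1}(J)$$
nearest to $t_G$. If this set is empty, let $t(G,n)=t_G$. When $G\cup\{n\}\in\mathcal F$, put $t_{G\cup\{n\}}=t(G,n)$. The required membership holds because $o(G\cup\{n\})+1\le o(G)$.

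By the definition of $\Delta_J$, the displayed set is nonempty for $\mathcal U$-almost all $n$, and $t(G,n)\to t_G$ along $\mathcal U$. So there is a rule $\sigma$ with the following property. If $G\in\mathcal F$, $\emptyset\ne G\subset[1,i]$, $n>i$ and $n\in\sigma(i)$, then $t'=t(G,n)$ satisfies $w_n(t')\in J$ and
$$d(t',t_G)+\sum_{j\le i}\big(|x_j(t')-x_j(t_G)|+|w_j(t')-w_j(t_G)|\big)\le2^{-i}.\tag{10}$$

Let $c\in\mathcal C_B$ be generic. We require that $M$ obeys $\sigma$, and that (2) holds for both $(x_j)$ and $(w_j)$ with $D_i=\{t_G:G\in\mathcal F,\ G\subset[1,i]\}$. For large $k$, write $F=F_k$, $m=\min F$, $n=\max F$, and $F_{\le j}=F\cap[1,j]$.

Apply (10) as each element of $F\setminus\{m\}$ is added, taking $i$ to be its predecessor in $M$. Telescoping gives
$$d(t_F,t)+\sum_{j<m}|x_j(t_F)-x_j(t)|+\sum_{j\in M}|w_j(t_F)-w_j(t_{F_{\le j}})|\le2^{1-m}.$$
Together with (2) and (9), this yields, as $k\to\infty$,
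$$\begin{aligned}
\sum_{j<m}c_jx_j(t_F)&=S_{m-1}(t)+o(1),\\
\sum_{j>n}c_jx_j(t_F)&=-s_nf(t_F)+o(1)=o(1),\\
\sum_{m\le j\le n}c_jp_j(t_F)&=o(1),\\
\sum_{m\le j\le n}c_jw_j(t_F)&=\sum_{j\in F\setminus\{m\}}c_jw_j(t_{F_{\le j}})+o(1).
\end{aligned}$$
The last line uses $c_m\to0$, and the inclusion $F_{\le j}\subset[1,j^-]$ for $j\in M\setminus F$ with $j>m$.

In the last sum, every $w_j(t_{F_{\le j}})$ lies in $J$. The sum is therefore within $\delta$ of $z_J\sum_{F\setminus\{m\}}c_j$, which tends to $z_J$. Adding the four lines gives $\liminf_kR_c(t_{F_k})\ge R_c(t)+\delta$. This proves the claim.

*The hypothesis of Lemma 2.* Fix an open disc $J'\supset J_0$ at distance $\varepsilon>0$ from $0$. Let finitely many sets $L_l$ be given, with $L_l$ not $\delta_l$-rich.

Cover $\{z:|z|\le2,\ \operatorname{Re}z\ge2\delta_l\}$ by finitely many discs of radius $\delta_l/B$ centred in that set. By the claim, $\Delta_J^{\omega^\xi}L_l=\emptyset$ for each of these discs $J$. Apply Lemma 8, merge the countdowns, and intersect the rules. We obtain $\rho<\omega^\xi$ and a rule $\sigma'$ such that, for $t\in L_l$, $m<n$ and $n\in\sigma'(m)$,
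$$\operatorname{Re}w_n(t)\ge2\delta_l\quad\Longrightarrow\quad\rho_n(t)<\rho_m(t).$$

Put $K^\alpha=\Delta_{J_0}^\alpha K$. Let $O_{m,n}=w_n^{-1}(J')$ if $n\in\sigma'(m)$, and $O_{m,n}=\emptyset$ otherwise. The assumption of Lemma 4 follows from the definition of $\Delta_{J_0}$, since $\sigma'(m)\in\mathcal U$.

Apply Lemma 4 with $U=K$, $\alpha=0$, $\eta=\frac12\min_l\delta_l$ and any $n_0$. Put $y=\sum_ia_iw_{n_i}\in Y_{n_0}$. Since $\bigcap_iO_{m_i,n_i}\ne\emptyset$, we have $\|y\|\ge\varepsilon$, and $n_i\in\sigma'(m_i)$ for all $i$. Hence $\operatorname{Re}y\le2\delta_l+2\eta\le3\delta_l$ on $L_l$. ∎

**End of the proof of Theorem A.** For each $l$, cover $\{z:1/l\le|z|\le2\}$ by finitely many discs not containing $0$. For each such disc $J$, let $\alpha$ be the level of $K$ for $\Delta_J$, and choose $\xi$ with
$$\omega^\xi\le\max(\alpha,1)<\omega^{\xi+1}.$$
Lemma 8, with $L=K$ and $\beta=\omega^{\xi+1}$, gives a countdown and a rule. Lemma 5 then gives a $\xi$-family $\mathcal F_J$ and an integer $r_J$. Lemma 9 applies to $\mathcal F_J$. Only countably many rules are involved.

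Let $c$ be generic with $\sum c_jx_j$ bounded, and let $(H_k)$ be a $B$-light sequence of intervals. For large $k$ and every $t\in K$, the countdown for $J$ strictly decreases at $t$ along the set
$$\{j\in H_k\cap M:w_j(t)\in J\}.$$
This set is thus a union of at most $r_J$ members of $\mathcal F_J$. Since $\mathcal F_J$ is closed under subsets, Lemma 9 and (8) show that the sum of $|c_j|$ over this set tends to $0$, uniformly in $t$.

Summing over the discs chosen for $l$ gives
$$\limsup_k\Big\|\sum_{j\in H_k}c_jw_j\Big\|\le B/l.$$
As $l$ is arbitrary, this and (9) give $\|\sum_{H_k}c_jx_j\|\to0$.

Finally, choose a basic subsequence whose index set obeys the rule for this conclusion and the rule for (7). It is strongly summing and locally boundedly complete. ∎

## 8. Sharpness of Theorem A

**1. The new property does not follow from strong summability.** On finitely supported sequences, consider the James and Schreier norms
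$$\|c\|'=\sup_{H_1<\dots<H_r}\Big(\sum_i\Big|\sum_{j\in H_i}c_j\Big|^2\Big)^{1/2},\qquad\|c\|''=\sup_{|F|\le\min F}\sum_{j\in F}|c_j|,$$
where the $H_i$ are intervals. The unit vectors are strongly summing for the first norm and weakly null for the second. They are therefore strongly summing for the maximum of the two norms.

Within any subsequence, choose sets $F_1<F_2<\cdots$ with $|F_k|\le\min F_k$ and $|F_{k+1}|\ge2^k\max F_k$. Let $y_k$ have alternating coefficients $\pm1/|F_k|$ on $F_k$, starting with a plus sign. Then $\|y_k\|'=|F_k|^{-1/2}$ and $\|y_k\|''=1$.

The series obtained by concatenating the $y_k$ converges for the first norm. Its partial sums are bounded by $2$ for the second. So no subsequence is locally boundedly complete for the maximum norm. In particular, (b) cannot be replaced by Rosenthal's summing-basis alternative.

**2. Intervals cannot be replaced by arbitrary sets.** Use the same series in James's space alone, which does not contain $c_0$. The positive part of $y_k$ has coefficients of $\ell^1$-norm at most $1$, and has norm at least $1/2$.

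**3. The exponent $1$ is optimal.** Argyros and Motakis [AM] construct a non-reflexive space $Z$ with separable dual that contains neither $c_0$ nor a boundedly complete basic sequence, and that admits an $\ell^1$ spreading model.

Choose a non-trivial weak-Cauchy sequence $(y_j)$ in $Z$. By taking differences, choose also a weakly null sequence $(z_j)$ generating an $\ell^1$ spreading model. Every seminormalized weakly null sequence has a subsequence for which the coordinate projections onto sets with $|F|\le\min F$ are uniformly bounded [O]. So we may assume
$$\sum_{j\in F}|c_j|\le C\Big\|\sum_jc_jz_j\Big\|\qquad(|F|\le\min F).$$

Every set of $2n$ positive integers contains such an $F$ of size $n$. Hence the $2n$-th largest coefficient is at most $Cn^{-1}\|\sum c_jz_j\|$ in modulus. Consequently, for the non-trivial weak-Cauchy sequence $x_j=(y_j,z_j)\in Z\oplus Z$, every bounded series has coefficients in $\ell^p$ for all $p>1$.

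A basic subsequence satisfying (1) with $|c_j|^p$ in place of $|c_j|$ would therefore be boundedly complete. But every basic sequence in $Z\oplus Z$ has a block sequence equivalent to a sequence in $Z$. So $Z\oplus Z$ contains neither $c_0$ nor a boundedly complete basic sequence. The $\ell^p$ versions of Theorem A and its Corollary thus fail for every $p>1$.

## References

[AG] S. A. Argyros and I. Gasparis, *Unconditional structures of weakly null sequences*, Trans. Amer. Math. Soc. 353 (2001), 2019–2058; arXiv:math/9911019.

[AK] S. A. Argyros and V. Kanellopoulos, *Optimal sequences of continuous functions converging to a Baire-1 function*, Math. Ann. 324 (2002), 689–729.

[AM] S. A. Argyros and P. Motakis, *A dual method of constructing hereditarily indecomposable Banach spaces*, Positivity 20 (2016); arXiv:1504.01564.

[AMT] S. A. Argyros, S. Mercourakis and A. Tsarpalias, *Convex unconditionality and summability of weakly null sequences*, Israel J. Math. 107 (1998), 157–193.

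[BP] C. Bessaga and A. Pełczyński, *On bases and unconditional convergence of series in Banach spaces*, Studia Math. 17 (1958), 151–164.

[E] J. Elton, *Weakly null normalized sequences in Banach spaces*, Ph.D. thesis, Yale University, 1978.

[F] V. Farmaki, *Classifications of Baire-1 functions and $c_0$-spreading models*, Trans. Amer. Math. Soc. 345 (1994), 819–831.

[KL] A. S. Kechris and A. Louveau, *A classification of Baire class 1 functions*, Trans. Amer. Math. Soc. 318 (1990), 209–236.

[O] E. Odell, *On Schreier unconditional sequences*, Contemp. Math. 144 (1993), 197–201.

[R] H. Rosenthal, *A characterization of Banach spaces containing $c_0$*, J. Amer. Math. Soc. 7 (1994), 707–748. Numbering follows arXiv:math/9210205.
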